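\documentclass{llncs}
\usepackage{amssymb,amsmath,enumerate}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\cw}{cw}
\newcommand{\ssi}{\subseteq_i}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cW}{{\cal W}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}}

\title{Clique-width of Graph Classes Defined by\\ Three Forbidden Induced Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Dabrowski and Paulusma determined, with finitely many exceptions, the pairs $H_1,H_2$ for which $(H_1,H_2)$-free graphs have bounded clique-width. We extend their classification from pairs to triples and make it quantitative.
\begin{enumerate}[(i)]
\item We give an explicit dichotomy, with no open cases, for all triples of graphs with at least seven vertices each. The largest clique-width of an $n$-vertex graph in such a class is either $O(1)$ or $\Theta(n)$. The theorem fails if seven is replaced by six.
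\item Every pair that is known to give unbounded clique-width gives clique-width $\Theta(n)$. In contrast, there is a triple that gives $\Theta(\sqrt n)$.
\item For triples of graphs of any size that contain none of the five open pairs, boundedness is governed by a finite list of obstructions and can be decided in polynomial time. The same holds for all quadruples of graphs with at least seven vertices each. These lists are shown to exist but are not computed.
\end{enumerate}
\end{abstract}

\section{Introduction}

Forbidding a single induced subgraph $H$ bounds the clique-width exactly when $H$ is an induced subgraph of $P_4$. For two forbidden induced subgraphs the answer is much richer. The main theorem of Dabrowski and Paulusma~\cite{DP16} settles all pairs apart from 13, up to a natural equivalence. Later work~\cite{BDJLPZ,BBDJPP,DDP,DLP} reduced this number to five; see the survey~\cite{DJP}. In this paper we turn to the next question.

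\smallskip\noindent
{\em Which triples of forbidden induced subgraphs bound the clique-width, and how fast does the clique-width grow when it is unbounded?}

\smallskip\noindent
The first part does not reduce to pairs. For example, the $(K_t,P_t,K_{t,t})$-free graphs have bounded tree-width~\cite{ALR}, but for $t\geq 7$ no two of these three graphs bound the clique-width.

\head{Algorithmic Motivation}
Every problem expressible in the logic MSO$_1$ can be solved in polynomial time on a class of bounded clique-width~\cite{CMR,OS}. The rate of growth matters too. An algorithm whose running time is single-exponential in the number of labels becomes subexponential when it is given an expression with $o(n)$ labels. A linear lower bound shows that this route is closed for the class in question.

\head{Our Results}
Section~\ref{s-bounded} gives several infinite families of triples that bound the clique-width. In Section~\ref{s-unbounded} we prove a general lower bound and use it to define twelve classes. If a finite family of forbidden graphs has no member in one of these classes, or in one of their complements, then it allows clique-width $\Omega(n)$. This strengthens every unbounded case of the classification of pairs to the largest possible order of growth (Theorem~\ref{t-pairs}). The walls and square arrays used in~\cite{DP16} give lower bounds of order $\sqrt n$.

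Our main result is Theorem~\ref{t-main} in Section~\ref{s-main}. It classifies every triple of graphs with at least seven vertices each. Section~\ref{s-small} drops the restriction on the number of vertices. There we show that, apart from the five open pairs, a finite list of obstructions determines the answer for {\em all} triples (Theorem~\ref{t-finite}). We also find a triple of intermediate growth (Theorem~\ref{t-sqrt}). We do not address the five open pairs themselves.

\head{Related Work}
Blanch\'e et al.~\cite{BDJLPZ} studied forbidden families that are closed under complementation, which include some triples. Many individual triples are discussed in~\cite{DJP}, but we know of no earlier general classification. For tree-width, Lozin and Razgon~\cite{LRaz} classified all finite families.

Our upper bounds rest on M\"ahlmann's characterization of bounded shrub-depth~\cite{Ma}. Eleven of our twelve constructions adapt known ones, which are credited in Section~\ref{s-unbounded}. Passing to their limits follows Alekseev's idea of boundary classes~\cite{Al}. Finiteness results for pairs were obtained by Korpelainen and Lozin~\cite{KL} for well-quasi-ordering and by Schweitzer~\cite{Sc} for {\sc Graph Isomorphism}, and our use of well-quasi-orders is in the same spirit. For triples, the set of all minimal unbounded cases is infinite, since it contains $(K_3,C_4,C_t)$ for every $t\geq5$; compare~\cite{KLR}. Theorem~\ref{t-finite} avoids this difficulty by first confining the forbidden graphs to a well-quasi-ordered class.

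\section{Preliminaries}\label{s-prelim}

Graphs are finite and simple. We write $H\ssi G$ if $G$ has an induced subgraph isomorphic to $H$, and then say that $G$ {\em contains} $H$. The complement of $G$ is $\overline G$, and $+$ denotes disjoint union. The {\em paw}, {\em diamond} and {\em gem} are $\overline{P_1+P_3}$, $\overline{2P_1+P_2}$ and $\overline{P_1+P_4}$. We write
\[
B_{a,b,m}\quad\text{for $K_{a,b}$ with a matching of $m$ edges deleted.}
\]
A {\em linear forest} is a disjoint union of paths. The tree $S_{h,i,j}$ is the subdivided claw with legs of lengths $h,i,j$. Let $\cS$ consist of all disjoint unions of paths and subdivided claws, and let $\cT$ consist of their line graphs. Then $\cS\cap\cT$ is the class of linear forests.

A {\em $k$-expression} builds a graph from single vertices with labels in $\{1,\dots,k\}$. It may take disjoint unions, add all edges between two different labels, and rename a label. The {\em clique-width} $\cw(G)$ is the least $k$ for which $G$ has a $k$-expression. It equals the largest clique-width of a component, unless $G$ is empty. We write $\tw(G)$ for the tree-width. Complementing the edges inside a set, or between two disjoint sets, a bounded number of times does not affect whether clique-width is bounded~\cite{KLM}.

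For a finite family $\cH$, let $\cw_{\cH}(n)$ be the largest clique-width of an $\cH$-free graph with at most $n$ vertices. Trivially $\cw_{\cH}(n)\leq n$. We call $\cH$ {\em bounded} if $\cw_{\cH}(n)=O(1)$, and say that $\cH$ has {\em linear growth} if $\cw_{\cH}(n)=\Theta(n)$.

Two pairs are {\em equivalent} if one can be turned into the other by repeatedly complementing both graphs or exchanging $K_3$ and the paw. A pair is {\em open} if it is equivalent to one of
\begin{gather*}
(K_3,P_1+S_{1,1,3}),\quad (K_3,S_{1,2,3}),\quad (\mathrm{gem},P_2+P_3),\\
(\mathrm{diamond},P_1+P_2+P_3),\quad (\mathrm{diamond},P_1+P_5).
\end{gather*}
We use the classification of pairs in the following form.

\begin{lemma}[\cite{DP16}, as updated in \cite{DJP}]\label{l-pairs}
Every pair $H_1,H_2$ that is not open is of one of two kinds.
\begin{enumerate}[(i)]
\item It is bounded. Apart from finitely many pairs, this happens only if one graph is an induced subgraph of $P_4$, or if one is complete and the other edgeless.
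\item It is unbounded and, after possibly swapping the graphs and complementing both, either $H_1,H_2\notin\cS$, or $F_1\ssi H_1$ and $F_2\ssi H_2$ for graphs $F_1,F_2$ in one row of the table below.
\end{enumerate}
\[
\begin{array}{l|l}
F_1&\ F_2\\ \hline
K_{1,3}&\ K_4,\ C_4,\ \mathrm{diamond}\\
2P_2&\ K_4,\ C_4\\
\mathrm{diamond}\ &\ 5P_1,\ P_2+P_4,\ P_6\\
K_3&\ 2P_1+2P_2,\ 2P_1+P_4,\ 4P_1+P_2,\ 3P_2,\ 2P_3\\
4P_1&\ \mathrm{gem},\ \overline{3P_1+P_2}\\
\mathrm{gem}&\ P_1+2P_2
\end{array}
\]
\end{lemma}

Exchanging $K_3$ and the paw adds nothing to (ii). Indeed, neither graph is in $\cS$, both complements are, and $K_3$ is the only induced subgraph of the paw among the listed graphs and their complements.

By a lemma of~\cite{DP14} (see also~\cite[Lemma~5]{DP16}), a graph in $\cS$ that contains none of the five graphs $F_2$ in the fourth row is edgeless or is contained in $K_{1,3}+3P_1$, $K_{1,3}+P_2$, $P_1+S_{1,1,3}$ or $S_{1,2,3}$. These four graphs have at most seven vertices and each contains a claw. This gives the next lemma.

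\begin{lemma}\label{l-forest}
A linear forest with at least seven vertices and at least one edge contains $2P_1+2P_2$, $2P_1+P_4$, $4P_1+P_2$, $3P_2$ or $2P_3$.
\end{lemma}

The {\em half-graph} of order $N$ has two {\em layers} $\{a_1,\dots,a_N\}$ and $\{b_1,\dots,b_N\}$, and edges $a_ib_j$ for $i\leq j$. The $i$th {\em layer} of $NP_N$ consists of the $i$th vertices of its $N$ paths. A {\em flipped} version of either graph is obtained by complementing the edges inside some layers and between some pairs of layers. All we need to know about shrub-depth is the next lemma, and that classes of bounded shrub-depth have bounded clique-width~\cite{GHNOO}.

\begin{lemma}[\cite{Ma}]\label{l-shrub}
A class has bounded shrub-depth if and only if, for some $N$, its graphs contain no flipped half-graph of order $N$ and no flipped $NP_N$.
\end{lemma}

Cubic expanders exist for every large even order~\cite{Bo} and have linear tree-width~\cite{GM}. Subdividing each edge once gives the following.

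\begin{lemma}\label{l-expander}
For every $n$ there is a bipartite graph with $O(n)$ vertices, maximum degree at most~$3$ and tree-width at least $n$.
\end{lemma}

A quasi-order is a {\em well-quasi-order} (wqo) if every infinite sequence has terms $x_i\leq x_j$ with $i<j$. Every subset then has finitely many minimal elements, up to equivalence. Finite unions and finite products of wqos are wqos. By Higman's lemma~\cite{Hi}, the finite words over a wqo form a wqo under subsequence embedding. Graphs are always ordered by $\ssi$.

\section{New Classes of Bounded Clique-width}\label{s-bounded}

The first case of the following theorem is known~\cite{ALR}. The last case is needed only to show that Theorem~\ref{t-main} is sharp.

\begin{theorem}\label{t-bounded}
Let $s,t\geq2$ and let $L$ be a linear forest. The class of $(K_t,H_2,H_3)$-free graphs has bounded shrub-depth, and hence bounded clique-width, if $(H_2,H_3)$ is one of
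\begin{gather*}
(L,K_{s,s}),\quad (L,B_{2,s,1}),\quad (sP_2,B_{s,s,1}),\quad (sP_1+P_5,B_{s,s,1}),\\
(sP_1+P_4,B_{s,s,s}),\quad (2P_3,B_{s,s,1}).
\end{gather*}
\end{theorem}

\begin{proof}
Let $N$ be large in terms of $s$, $t$ and $|V(L)|$. Let $G$ be a $K_t$-free graph that is a flipped half-graph of order $N$ or a flipped $NP_N$. By Lemma~\ref{l-shrub}, it suffices to find $H_2$ or $H_3$ in $G$. Each layer is a clique or an independent set of size $N\geq t$, so each layer is independent.

A flipped half-graph with independent layers contains the half-graph of order $N-1$. It therefore contains any fixed bipartite graph in which the neighbourhoods on one side are nested. The graphs $K_{s,s}$, $B_{2,s,1}$, $B_{s,s,1}$ and $sP_1+P_4$ have this property, and each of our pairs includes one of them.

Now let $G$ be a flipped $NP_N$, and let $v_i^a$ be the $i$th vertex of the $a$th path. Call $\{i,j\}$ {\em flipped} if the edges between layers $i$ and $j$ were complemented. If some $\{i,i+1\}$ is flipped, then these two layers induce $B_{N,N,N}$, which contains $H_3$. So assume that no such pair is flipped. In particular, $sP_2\ssi G$. If no pair at all is flipped, then $G=NP_N$ contains $H_2$.

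Otherwise choose a flipped pair $i<j$ with $j-i$ minimum. Then $j\geq i+2$, and $\{i+1,j\}$ is not flipped. Layers $i$ and $j$ induce $K_{N,N}$. The vertices $v_i^1,v_i^2,v_{i+1}^1,v_j^3,\dots,v_j^{s+1}$ induce $B_{2,s,1}$. The path $v_{i+1}^1v_i^1v_j^3v_i^2v_{i+1}^2$ and the vertices $v_{i+1}^4,\dots,v_{i+1}^{s+3}$ induce $sP_1+P_5$. This settles the first five cases.

For the last case, if $\{1,3\}$ or $\{2,4\}$ is not flipped, then three consecutive layers induce $NP_3$. So suppose that both are flipped. If $\{1,4\}$ is not flipped, then $v_1^1v_3^2v_1^3$ and $v_2^4v_4^5v_2^6$ induce $2P_3$. If it is flipped, take $s-1$ vertices from each of layers 1 and 4 and one from each of layers 2 and 3, all on different paths. They induce $B_{s,s,1}$.\qed
\end{proof}

\section{New Classes of Unbounded Clique-width}\label{s-unbounded}

We begin with a general lower bound. It uses the label-counting argument of~\cite[Theorem~3]{DP16}, with an arbitrary graph of bounded degree in place of the square array; see also~\cite{GW}.

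\begin{theorem}\label{t-general}
Let $G$ and $\Gamma$ be graphs on the same vertex set, where $\Gamma$ has maximum degree at most~$3$. Let each vertex have one of $q$ types. Suppose that
\begin{itemize}
\item[$(*)$] whenever edges $uv,u'v'$ induce $2P_2$ in $\Gamma$, with $u,u'$ of equal type and $v,v'$ of equal type, $N_G(u)\cap\{v,v'\}\neq N_G(u')\cap\{v,v'\}$.
\end{itemize}
Then both $G$ and $\overline G$ have clique-width at least $\tw(\Gamma)/(72q^2)$.
\end{theorem}

\begin{proof}
Condition $(*)$ is unchanged by complementing $G$, so we consider only $G$. Take the tree of a $k$-expression for $G$, and let $V_x$ be the set of vertices created in the subtree of a node $x$. Vertices with the same label at $x$ have the same $G$-neighbours outside $V_x$.

We claim that at most $18q^2k$ edges of $\Gamma$ leave $V_x$. Otherwise we can greedily choose more than $q^2k$ of them that form an induced matching in $\Gamma$, because each choice excludes at most 18 edges. Two chosen edges $uv,u'v'$ with $u,u'\in V_x$ then agree in the types of both ends and in the labels of $u$ and $u'$. This contradicts $(*)$.

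Put each vertex in a bag at its leaf. For each edge $uv$ of $\Gamma$, add $u$ and $v$ to the bag of every node on the path between their leaves. This is a tree decomposition of $\Gamma$. An edge routed through $x$ leaves $V_y$ for a child $y$ of $x$, or leaves $V_x$ if $x$ is a leaf. Hence each bag has at most $72q^2k$ vertices.\qed
\end{proof}

We call $\Gamma$ the {\em skeleton} of $G$. We apply the theorem to constructions of two kinds.

\head{Periodic constructions}
Let $Q$ be a bipartite graph of maximum degree at most~3 with sides $R$ and $S$. Fix a proper edge-colouring of $Q$ with colours in $\mathbb Z_3$, which exists by K\H onig's theorem. Let $\ell$ be a positive multiple of 12, and form $Q_\ell$ by replacing each edge with a path of length $\ell$. The vertices of $Q$ are the {\em branch vertices}, and all others are {\em inner}. Number the vertices of each path by {\em positions} $0,\dots,\ell$, starting in $R$. A vertex is {\em even} or {\em odd} according to its position.

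The {\em type} of a branch vertex is its side. On a path of colour $j$, the inner vertex at position $p$ has type $(j,p\bmod 12)$, and so does the edge between positions $p$ and $p+1$. Below, $j$ and $p$ always have this meaning. We define nine graphs $G_i=G_i(Q,\ell)$.

\begin{enumerate}[1.]
\item $G_1=Q_\ell$.
\item $G_2$ is the line graph of $Q_\ell$.
\item $G_3$ arises from $Q_\ell$ by making the even vertices a clique.
\item $G_4$ arises from $Q_\ell$ by complementing the edges between even and odd vertices.
\item Put a vertex in class $\infty$, $j$ or $j+1$ according as $p\equiv0$, $1$ or $2\pmod3$. Then $G_5$ arises from $Q_\ell$ by making each of the four classes a clique.
\item Put a vertex in class $p\bmod3$ if $j\neq0$, and in class $-p\bmod 3$ if $j=0$. Branch vertices are in class 0. Then $G_6$ arises from $Q_\ell$ by making each of the three classes a clique.
\item Let $U_0$ and $U_2$ consist of the vertices with $p\equiv0$ and $p\equiv2\pmod4$, respectively. Then $G_7$ arises from $Q_\ell$ by adding all edges between $U_0$ and $U_2$.
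\item Let $A_0$ and $A_2$ consist of the edges of $Q_\ell$ with an end in $U_0$ and $U_2$, respectively. Then $G_8$ arises from $G_2$ by complementing inside $A_0$ and inside $A_2$.
\item Put an odd vertex in class $j$ if $p\equiv1\pmod4$, and in class $j+1$ otherwise. Then $G_9$ arises from $G_7$ by joining all pairs of odd vertices in different classes.
\end{enumerate}

The skeleton $\Gamma$ is $G_2$ for $i\in\{2,8\}$ and is $Q_\ell$ otherwise. Each $G_i$ arises from $\Gamma$ by complementing inside certain types and between certain pairs of types, and these choices depend only on $i$.

A set $X\subseteq V(\Gamma)$ is {\em local} if no component of $\Gamma[X]$ meets two branch vertices. (In the line graph, an edge of $Q_\ell$ meets its two ends.) For $1\leq i\leq9$, let $\cL_i$ be the class of all graphs $G_i(Q,\ell)[X]$ with $X$ local. Note that $\cL_1\subseteq\cS$ and $\cL_2\subseteq\cT$.

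\head{Ordered constructions}
Let $k\in\{1,2,3\}$ and let $E\subseteq\{1,\dots,n\}^2$ be a set of {\em cells}. The cell $(a,b)$ lies in row $a$ and column $b$. The graph $J_k(E)$ consists of sets $R=\{r_1,\dots,r_n\}$ and $S=\{s_1,\dots,s_n\}$, a path $e^1\cdots e^k$ for each $e\in E$, and the following further edges:
\begin{itemize}
\item for each $e=(a,b)\in E$, the edges $r_ie^1$ for $i\geq a$ and $s_ie^k$ for $i\geq b$;
\item if $k\leq2$, all edges between $R$ and $S$;
\item if $k=3$, all edges $e^1f^3$ with $e,f\in E$.
\end{itemize}
Its {\em layers} are the independent sets $R,E^1,\dots,E^k,S$, in this order, where $E^h=\{e^h : e\in E\}$. The type of a vertex is its layer. The skeleton has the edges of the paths $r_ae^1\cdots e^ks_b$ for $e=(a,b)\in E$. Let $\cL_{9+k}$ consist of all induced subgraphs of the graphs $J_k(E)$.

\medskip
We call $\cL_1,\dots,\cL_{12}$ and the complementary classes $\overline{\cL_1},\dots,\overline{\cL_{12}}$ the {\em standard classes}. Except for $G_9$, the constructions adapt those used for pairs: see~\cite{LR} for $G_1$, \cite{BELL} for $G_2$ and $J_1$, \cite{MR} for $G_3$, \cite{LV} for $G_4$ and $J_2$, \cite{DGP,KS} for $G_5$ and $G_6$, \cite{DHP} for $G_7$, \cite{BBDJPP} for $G_8$, and~\cite{DP16} for $J_3$.

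\begin{lemma}\label{l-linear}
A finite family $\cH$ that is disjoint from some standard class has linear growth.
\end{lemma}

\begin{proof}
Theorem~\ref{t-general} also covers complements, so assume that $\cH\cap\cL_i=\emptyset$. Take $Q$ from Lemma~\ref{l-expander}.

Suppose that $i\leq9$, and fix $\ell$ larger than the order of every graph in $\cH$. Every set of fewer than $\ell$ vertices is local, so $G_i(Q,\ell)$ is $\cH$-free. In the setting of $(*)$, the pair $uv$ is an edge of $\Gamma$ and $u'v$ is not. Either both pairs are complemented or neither is, so $(*)$ holds.

Suppose that $i=9+k$. Number the two sides of $Q$ and let $E$ be its edge set. Then $J_k(E)$ is $\cH$-free. Condition $(*)$ holds between $E^h$ and $E^{h+1}$, because these layers induce a matching. Consider skeleton edges $r_ae^1$ and $r_{a'}f^1$ with $a<a'$. Exactly one of the four pairs between $\{r_a,r_{a'}\}$ and $\{e^1,f^1\}$ is a non-edge, namely $r_af^1$. So $(*)$ holds in both directions, and the same argument applies to $S$.

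In both cases there are at most 38 types, and the skeleton has $O(n)$ vertices, maximum degree at most 3 and tree-width at least $\tw(Q)\geq n$. Now apply Theorem~\ref{t-general}.\qed
\end{proof}

\begin{lemma}\label{l-free}
The graphs in the classes below have the stated properties.
\[
\begin{array}{l|l}
\cL_2&\ (K_{1,3},K_4,C_4,\mathrm{diamond})\text{-free}\\
\cL_3&\ (2P_2,C_4)\text{-free}\\
\cL_4&\ \text{bipartite and }(2P_1+2P_2,\,2P_1+P_4,\,4P_1+P_2,\,3P_2)\text{-free}\\
\cL_5&\ (5P_1,\mathrm{diamond})\text{-free}\\
\cL_6&\ (4P_1,\mathrm{gem},\overline{3P_1+P_2})\text{-free}\\
\cL_7&\ (\mathrm{diamond},P_2+P_4)\text{-free}\\
\cL_8&\ (\mathrm{gem},P_1+2P_2)\text{-free}\\
\cL_{10}\ &\ (K_4,2P_2)\text{-free}\\
\cL_{11}&\ \text{bipartite and }2P_3\text{-free}\\
\cL_{12}&\ (\mathrm{diamond},P_6)\text{-free}
\end{array}
\]
\end{lemma}

\begin{proof}
The graph $Q_\ell$ has maximum degree at most 3 and no cycle of length at most~6. This gives the claim for $G_2$. The graph $G_3$ is split. For the other cases, recall that a graph contains a diamond, a gem or $\overline{3P_1+P_2}$ exactly when some neighbourhood contains $P_3$, $P_4$ or a diamond, respectively.

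$G_4$: Non-edges between the two sides are edges of $Q_\ell$. So an induced $3P_2$ would give a $C_6$ in $Q_\ell$. An induced $4P_1+P_2$ would give a vertex of degree 4 if its isolated vertices lie on one side, and a $C_4$ otherwise. An induced $2P_2$ or $P_4$ has two vertices on each side and a non-edge between the sides. Two further isolated vertices would give a $C_4$, whether they lie on the same side or on different sides.

$G_5$: Four cliques cover the graph. Vertices at distance 1 or 2 in $Q_\ell$ lie in different classes. Hence each neighbourhood is a clique together with isolated vertices.

$G_6$: Three cliques cover the graph. In $Q_\ell$, an inner vertex and its two neighbours lie in three different classes, and a branch vertex has at most two neighbours in any class. Hence each component of a neighbourhood in $G_6$ is a clique, or a clique with one pendant vertex. Such a graph contains neither $P_4$ nor a diamond.

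$G_7$: Each neighbourhood induces a graph of maximum degree at most 1. Every edge has an even end, and the non-neighbours of an even vertex induce a forest of stars, which is $P_4$-free.

$G_8$: The sets $A_0$ and $A_2$ induce complete multipartite graphs whose parts correspond to the even vertices of $Q_\ell$. They are joined by a matching with at most one edge between any two parts. Each neighbourhood is thus a complete multipartite graph plus an isolated vertex, and so is $P_4$-free. Suppose that an induced $P_1+2P_2$ has its isolated vertex in a part $P$ of $A_0$, say. The $2P_2$ lies in $P\cup A_2$, and both its edges have an end in $A_2$. Neither edge lies inside $A_2$, which is $(P_1+P_2)$-free. Their ends in $A_2$ are non-adjacent, so both edges join $P$ to the same part of $A_2$, a contradiction.

$J_1$ and $J_2$: The graph $J_1$ has three layers, and $J_2$ has bipartition $(R\cup E^2,S\cup E^1)$. Each $P_2$ in $J_1$ and each $P_3$ in $J_2$ meets $R\cup S$. As $R$ is complete to $S$, an induced $2P_2$ in $J_1$ or $2P_3$ in $J_2$ must avoid one of these sets, say $S$. It then yields an induced $2P_2$ between $R$ and $E^1$, where the neighbourhoods are nested. This is impossible.

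$J_3$: This is an induced subgraph of the graph $H_n$ in the proof of~\cite[Theorem~4]{DP16}, which is $J_3(\{1,\dots,n\}^2)$ and is shown there to be $(\mathrm{diamond},P_6)$-free.\qed
\end{proof}

\begin{theorem}\label{t-pairs}
Every pair that is not open is bounded or is disjoint from a standard class. In the second case it has linear growth.
\end{theorem}

\begin{proof}
Consider a pair as in Lemma~\ref{l-pairs}(ii). If neither graph is in $\cS$, then the pair is disjoint from $\cL_1$. Otherwise Lemma~\ref{l-free} provides a standard class of $(F_1,F_2)$-free graphs. Now apply Lemma~\ref{l-linear}.\qed
\end{proof}

The class $\cL_9$ plays no role for pairs, but we need it for triples.

\begin{lemma}\label{l-nine}
Every graph in $\cL_9$ is $(K_6,B_{3,3,1})$-free. Every linear forest in $\cL_9$ with at least seven vertices is contained in $sP_2$ or $sP_1+P_5$ for some $s$.
\end{lemma}

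\begin{proof}
In $G_9$ the even side is complete bipartite and the odd side is complete multipartite with at most three parts. So $G_9$ is 5-colourable. The edges between the sides are those of $Q_\ell$, and the $Q_\ell$-neighbours of any vertex form a clique of $G_9$. Hence, in a triangle-free induced subgraph, the edges between the sides form a matching.

No non-trivial cut of $K_{2,3}$ is a matching, and $B_{3,3,1}$ consists of $K_{2,3}$ and a vertex with two neighbours in it. So an induced $B_{3,3,1}$ would lie within one side. This is impossible, since it is not complete multipartite.

An induced linear forest $L$ with at least seven vertices has at least four on one side. These are independent, because the only complete multipartite linear forests with an edge are $P_2$ and $P_3$. If the vertices of $L$ on the other side are also independent, then $L$ has maximum degree at most 1. Otherwise they induce $P_2$ or $P_3$, and $L$ consists of a path on at most five vertices together with isolated vertices.\qed
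\end{proof}

\section{Classifying Classes of $(H_1,H_2,H_3)$-Free Graphs}\label{s-main}

We can now prove our main result.

\begin{theorem}\label{t-main}
Let $H_1,H_2,H_3$ be graphs with at least seven vertices each. The class of $(H_1,H_2,H_3)$-free graphs has bounded clique-width if and only if, after reordering the graphs and possibly complementing all three, $H_1$ is complete and one of the following holds for some $s$:
\begin{enumerate}[1.]
\item $H_2$ is edgeless;
\item $H_2$ is a linear forest, and $H_3\ssi K_{s,s}$ or $H_3\ssi B_{2,s,1}$;
\item $H_2\ssi sP_2$ or $H_2\ssi sP_1+P_5$, and $H_3\ssi B_{s,s,1}$;
\item $H_2\ssi sP_1+P_4$ and $H_3\ssi B_{s,s,s}$.
\end{enumerate}
In these cases the class has bounded shrub-depth. In all other cases the triple is disjoint from a standard class and has linear growth.
\end{theorem}

\begin{proof}
In Case 1 the class is finite by Ramsey's theorem. Cases 2--4 follow from Theorem~\ref{t-bounded}. By Lemma~\ref{l-linear}, it remains to show that one of Cases 1--4 holds whenever $\cH=\{H_1,H_2,H_3\}$ meets every standard class. This assumption is invariant under complementing all three graphs. Call a graph {\em light} if it is bipartite or belongs to $\cT$.

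\head{Claim 1} {\em If no member of $\cH$ is edgeless, then at least two members are light.}

\smallskip\noindent
The classes $\cL_1$, $\cL_2$, $\cL_4$ and $\cL_{11}$ consist of light graphs. If the claim fails, a single member lies in all four. It is a linear forest, as it lies in $\cS\cap\cT$. By Lemma~\ref{l-free} it contains none of the five graphs in Lemma~\ref{l-forest}, a contradiction.

\head{Claim 2} {\em A graph on $n\geq7$ vertices and its complement are not both light.}

\smallskip\noindent
The complement of a bipartite graph on $n$ vertices has a triangle, so the two graphs are not both bipartite. A graph in $\cT$ has at most $n$ edges. Its complement therefore has at least $n(n-3)/2>n^2/4>n$ edges, so it is neither bipartite nor in $\cT$. This proves Claim~2.

\medskip
If no member were complete or edgeless, then Claim~1 would give two light members and two members with light complements. By Claim~2 these would be four different graphs. So we may assume that $H_1$ is complete. If some member is edgeless, then Case 1 holds. Assume that none is. Then $H_2$ and $H_3$ are light by Claim~1.

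The classes $\cL_1$, $\cL_2$, $\overline{\cL_5}$, $\cL_9$ and $\cL_{10}$ consist of $K_6$-free graphs, so each of them includes $H_2$ or $H_3$. Say $H_3\in\overline{\cL_5}$. By Lemma~\ref{l-free}, $H_3$ is $(2P_1+P_2)$-free.

\head{Claim 3} {\em $H_3\notin\cS\cup\cT$.}

\smallskip\noindent
Suppose otherwise. Then $H_3$ is $K_4$-free and has maximum degree at most 3. It has an edge $uv$ such that $v$ has degree 1 or $uv$ lies in a component $K_3$. In either case $N[v]\subseteq N[u]$. At least three vertices lie outside $N[u]$, and they form a clique, since $H_3$ is $(2P_1+P_2)$-free. So they form a triangle, $u$ has degree 3, and $H_3\in\cT$. In a graph of $\cT$, each vertex of degree 3 lies on a triangle and each component has at most one triangle. Thus $H_3=\mathrm{paw}+K_3$, which contains $2P_1+P_2$. This proves Claim~3.

\medskip
It follows that $H_3$ is bipartite and that $H_2\in\cL_1\cap\cL_2$ is a linear forest.

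\head{Claim 4} {\em $H_3=B_{a,b,m}$ for some $b\geq a\geq1$ and $m\geq0$.}

\smallskip\noindent
Embed $H_3$ in some $\overline{G_5}$. The four classes of this graph are independent, and each vertex has at most one non-neighbour in each class other than its own. Non-edges between classes are edges of the triangle-free graph $Q_\ell$. Hence any independent set of at least three vertices lies in one class.

Choose a bipartition $(X,Y)$ of $H_3$ with $|Y|$ maximum. Then $|Y|\geq4$, so $Y$ lies in one class. By the choice of $Y$, each vertex of $X$ has a neighbour in $Y$. It therefore lies outside this class and has at most one non-neighbour in $Y$. Two vertices of $X$ with a common non-neighbour in $Y$ would give an independent set of size three that does not lie in one class. So the non-edges between $X$ and $Y$ form a matching. This proves Claim~4.

\medskip
If $m=0$, or if $m=1$ and $a\leq2$, then Case 2 holds.

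If $m=1$ and $a\geq3$, then $B_{3,3,1}\ssi H_3\ssi B_{b,b,1}$. By Lemma~\ref{l-nine}, $H_3\notin\cL_9$. Hence $H_2\in\cL_9$, and the same lemma gives Case 3.

If $m\geq2$, then $2P_2\ssi H_3$, so $H_3\notin\cL_{10}$. Hence $H_2\in\cL_{10}$ is a $2P_2$-free linear forest, which means that $H_2\ssi sP_1+P_4$ for large $s$. Also $H_3\ssi B_{s,s,s}$ for $s\geq a+b$. So Case 4 holds.\qed
\end{proof}

The number seven is best possible. The graphs $K_6$, $2P_3$ and $B_{3,3,1}$ have six vertices each and fall under none of Cases 1--4. They nevertheless form a bounded triple by Theorem~\ref{t-bounded}.

\section{Forbidding Smaller Graphs}\label{s-small}

We now allow forbidden graphs of any size. We first show that a graph which turns one of our unbounded families into a bounded one must come from a fixed wqo class.

\begin{lemma}\label{l-wqo1}
For $1\leq i\leq9$, the class $\cL_i$ is wqo and can be recognized in polynomial time.
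\end{lemma}

\begin{proof}
Consider a component of $\Gamma[X]$, with $X$ local, together with its types. If it meets no branch vertex, then it is determined by its length and the type of its element of lowest position. Otherwise it is determined by the side of its branch vertex and the lengths of its three legs, indexed by $\mathbb Z_3$. Increasing these lengths gives an induced supergraph with the same types on the old vertices. So the components are wqo under type-preserving embeddings. By Higman's lemma, so are their disjoint unions. The complementations that define $G_i$ depend only on types, so $\cL_i$ is wqo.

Every disjoint union of such components occurs for some $Q$ and $\ell$. Thus a graph is in $\cL_i$ if and only if its vertices can be given types so that undoing the complementations leaves only such components. The components lie in $\cS$ or $\cT$, and their types follow a fixed periodic pattern along each leg. So this condition is expressible in MSO$_1$. The class $\cL_i$ has bounded clique-width, as it arises from graphs of tree-width at most~2 by boundedly many complementations. Recognition in polynomial time now follows from~\cite{CMR,OS}.\qed
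\end{proof}

For the ordered constructions we have to pass to a subclass. A set of cells is {\em increasing} ({\em decreasing}) if its rows are distinct and its columns strictly increase (decrease) with the rows. Put $m=3\cdot5^5+1$, and let
\[
I_k=J_k(\{(a,a):1\leq a\leq m\}),\qquad D_k=J_k(\{(a,m+1-a):1\leq a\leq m\}).
\]
Let $\cW_k$ be the class of $(I_k,D_k)$-free graphs in $\cL_{9+k}$.

\begin{lemma}\label{l-monotone}
If $\cH\cap\cL_{9+k}=\emptyset$ and $\cH\cup\{H\}$ is bounded, then $H\in\cW_k$.
\end{lemma}

\begin{proof}
We first show that if $J_k(E)$ contains $I_k$ (respectively $D_k$), then $E$ has four increasing (respectively decreasing) cells. Fix an embedding. Each cell $e=(a,b)$ of the embedded graph gives a sequence $r_a,e^1,\dots,e^k,s_b$. By the choice of $m$, four of these sequences are mapped to the same sequence of layers of $J_k(E)$. We keep only these four.

Call $(R,E^1)$ and $(E^k,S)$ the {\em outer} pairs of layers, and call the pairs $(E^h,E^{h+1})$ {\em inner}. In the embedded graph, each outer pair contains $P_4$ and each inner pair contains $2P_2$. In $J_k(E)$, a union of two layers can contain $P_4$ only if they form an outer pair, and $2P_2$ only if they form an inner pair. So the sequence of image layers is a walk along $R,E^1,\dots,E^k,S$ that sends outer pairs to outer pairs and inner pairs to inner pairs.

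The walk cannot turn back between an outer step and an inner step. The only other places where it could turn are at $E^1$ when $k=1$ and at $E^2$ when $k=3$. There the two neighbouring layers are complete to each other, so they have different images. Hence the walk traverses all layers in order, forwards or backwards. Transposing $E$ preserves increasing and decreasing sets, so we may assume that it runs forwards.

The paths of our four cells are then mapped to paths of cells of $E$. If $e$ is in an earlier row than $f$, then one of the kept vertices of $R$ is adjacent to $e^1$ but not to $f^1$. So the image of $e$ is in an earlier row than the image of $f$. The same holds for columns, which proves the assertion.

Now let $E_d$ consist of the cells $(a,b)\in\{1,\dots,d^2\}^2$ with $b-a\in\{0,1,d\}$. The skeleton of $J_k(E_d)$ has maximum degree at most 3. Contracting the path from $r_a$ to $s_a$ for each $a$ shows that it has a $d\times d$ grid minor. By Theorem~\ref{t-general}, the graphs $J_k(E_d)$ have unbounded clique-width. They are $\cH$-free, so one of them contains $H$. Since $E_d$ is a union of three increasing sets, it has no four decreasing cells. Therefore $H\in\cL_{9+k}$ and $H$ is $D_k$-free. Reversing the columns of $E_d$ shows in the same way that $H$ is $I_k$-free.\qed
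\end{proof}

\begin{lemma}\label{l-wqo2}
Each class $\cW_k$ is wqo and can be recognized in polynomial time.
\end{lemma}

\begin{proof}
Let $H=J_k(E)[X]\in\cW_k$. Divide the rows into {\em bands} by cutting after every row $i$ with $r_i\in X$, and say that $r_i$ {\em closes} its band. Divide the columns in the same way. A {\em piece} is a maximal subpath of some path $e^1\cdots e^k$ with all its vertices in $X$. It is {\em whole} if it is the entire path.

Suppose that more than $(m+1)^2$ whole pieces lie in pairwise different row bands and pairwise different column bands. By the Erd\H os--Szekeres theorem, $m+2$ of their cells are increasing or decreasing. Discard the first and the last. The other $m$ pieces, with the vertices that close their bands, induce $I_k$ or $D_k$, a contradiction. By K\H onig's theorem, some set of at most $(m+1)^2$ bands covers all whole pieces. Call these bands {\em special} and number them consecutively.

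A piece is a {\em column piece} if it is whole and lies in a special row band, or if it is not whole and contains $e^k$. All other pieces are {\em row pieces}. Thus every whole row piece lies in a special column band. Form the {\em row word} by going through the row bands in order and writing, for each band:
\begin{enumerate}[1.]
\item one letter for each row piece in the band, recording the layers it occupies and, if it is whole, the number of its special column band;
\item a marker carrying the number of the band, if the band is special;
\item a letter $r$ for the vertex that closes the band, if there is one.
\end{enumerate}
Form the {\em column word} symmetrically. The alphabet is finite and does not depend on $H$.

A vertex of $R$ is adjacent to the vertex $e^1$ of a row piece exactly when its letter comes after the letter of that piece. It is adjacent to the vertex $e^1$ of a whole column piece exactly when its letter comes after the marker named by that piece. Symmetric rules hold for $S$. Every other adjacency depends only on the layers of the two vertices and on whether they belong to the same piece.

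Each marker occurs at most once. So if the two words of $H$ are subsequences of the corresponding words of $H'$, then all these rules are preserved and $H\ssi H'$. By Higman's lemma, $\cW_k$ is wqo.

The same encoding works if each vertex also carries one of two colours. Given a minimal graph $F$ outside the hereditary class $\cW_k$, delete a vertex $v$ and colour the others by their adjacency to $v$. Non-isomorphic graphs $F$ give incomparable coloured graphs. So there are finitely many such $F$, and we can test for each of them in polynomial time.\qed
\end{proof}

Let $\cW$ be the union of $\cL_1,\dots,\cL_9,\cW_1,\cW_2,\cW_3$ and their complementary classes. By Lemmas~\ref{l-wqo1} and~\ref{l-wqo2}, it is wqo and can be recognized in polynomial time.

\begin{theorem}\label{t-finite}
There are finite sets ${\cal F}_3\subseteq\cW^3$ and ${\cal F}_4\subseteq\cW^4$ with the following property. Let $(H_1,\dots,H_p)$ be a triple in which no two graphs form an open pair, or a quadruple of graphs with at least seven vertices each. Then it is bounded if and only if
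\begin{enumerate}[(i)]
\item some $p-1$ of the graphs form a bounded family, or
\item all $p$ graphs lie in $\cW$, and no $(F_1,\dots,F_p)\in{\cal F}_p$ has $F_j\ssi H_j$ for every $j$.
\end{enumerate}
Boundedness of such triples and quadruples can be decided in polynomial time.
\end{theorem}

\begin{proof}
Order $\cW^p$ coordinatewise, and let ${\cal F}_p$ be the set of its minimal unbounded elements. This set is finite because $\cW^p$ is wqo. Replacing a forbidden graph by an induced supergraph preserves unboundedness. So an element of $\cW^p$ is unbounded exactly when it lies above an element of ${\cal F}_p$. In particular, each of (i) and (ii) implies boundedness.

Conversely, suppose that the tuple is bounded and that (i) fails. Fix $j$. The graphs other than $H_j$ form an unbounded family. By Theorem~\ref{t-pairs} or Theorem~\ref{t-main}, this family is disjoint from a standard class. After complementing if necessary, we may take this class to be some $\cL_i$. If $i\leq9$, then $H_j\in\cL_i$ by Lemma~\ref{l-linear}. If $i=9+k$, then $H_j\in\cW_k$ by Lemma~\ref{l-monotone}. So the tuple lies in $\cW^p$, and (ii) holds.

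Condition (i) can be tested in polynomial time by Lemma~\ref{l-pairs} or Theorem~\ref{t-main}. Condition (ii) requires only membership tests for $\cW$ and searches for finitely many fixed induced subgraphs.\qed
\end{proof}

If the five open pairs are bounded, then Theorem~\ref{t-finite} holds for all triples, since those it omits satisfy (i).

The gap between bounded and linear growth does not extend to all triples. The {\em net} is a triangle with a pendant vertex attached to each corner. Its complement, the {\em tent}, consists of a triangle $a_1a_2a_3$ and independent vertices $b_1,b_2,b_3$, with $b_i$ adjacent to $a_j$ exactly when $i\neq j$.

\begin{theorem}\label{t-sqrt}
If $\cH=\{K_{1,3},C_4,\mathrm{net}\}$, then $\cw_{\cH}(n)=\Theta(\sqrt n)$.
\end{theorem}

\begin{proof}
Unit interval graphs are $\cH$-free, and for every $d$ there is one with $d^2$ vertices and clique-width at least $d$~\cite{GR}. For the upper bound, let $G$ be a connected $\cH$-free graph on $n$ vertices. We use the following observation. Suppose that $V(G)$ can be ordered so that the vertices of each initial segment $X$ have at most $c$ different neighbourhoods outside $X$. Adding the vertices one by one, with one label for each such neighbourhood, shows that $\cw(G)\leq c+1$. In particular, this applies if $G$ has at most $c$ classes of {\em twins}, that is, of vertices with equal closed neighbourhoods.

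First suppose that $G$ contains a tent. (The $C_5$-free case of this step is due to Bang-Jensen and Hell~\cite{BH}.) Let $v$ be a vertex outside the tent with a neighbour in it. As $G$ is claw-free, $v$ is adjacent to one or two of $b_1,b_2,b_3$. If it is adjacent to $b_1$ only, then the absence of claws and nets forces its neighbours in the tent to be $b_1,a_2,a_3$. If it is adjacent to $b_1$ and $b_2$, then the absence of $C_4$ forces it to be adjacent to $a_3$, and to both or neither of $a_1,a_2$. Hence every vertex outside any induced tent has 0, 3 or 5 neighbours in it.

Let $Z_3$ consist of the vertices whose neighbours in the tent are exactly $b_1,b_2,a_3$, and define $Z_1,Z_2$ similarly. Any other vertex $v$ as above can replace an adjacent vertex $w$ of the tent to give a new tent. No two of the numbers 0, 3, 5 differ by one, so $v$ and $w$ are twins in $G$. As $G$ is $C_4$-free, the sets $Z_i$ are cliques with no edges between them. As $G$ is claw-free, every neighbour of a vertex of $Z_i$ has a neighbour in the tent. By connectivity, $G$ has at most nine classes of twins.

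Now suppose that $G$ is tent-free. Cao~\cite{Cao} proved that a connected $(K_{1,3},C_4,\mathrm{net},\mathrm{tent})$-free graph has exactly six classes of twins (forming a 5-wheel) or is a proper circular-arc graph. So assume that $G$ is represented by arcs of a circle with distinct endpoints, no arc containing another. The first endpoints of the arcs occur in the same cyclic order as their last endpoints.

Take the cycle through the $2n$ endpoints and add an edge between the two ends of each arc. This multigraph embeds in the torus: cutting the torus along the cycle leaves an annulus, across which the added edges can be drawn disjointly. Contracting them gives a toroidal multigraph on $V(G)$ of maximum degree at most~4. Toroidal graphs have balanced separators of order $O(\sqrt n)$~\cite{GHT}. Applying this recursively, we can order $V(G)$ so that $O(\sqrt n)$ edges of the multigraph leave each initial segment $X$.

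The endpoints of the arcs in $X$ therefore form $q=O(\sqrt n)$ maximal runs around the circle. As we go through these arcs in cyclic order, the run containing the first endpoint changes at most $q$ times, and so does the run containing the last. So at most $2q$ ordered pairs of runs occur. The pair determines which endpoints of arcs outside $X$ are covered, up to two possibilities when the runs coincide. Since no arc contains another, these endpoints determine the neighbourhood outside $X$. The observation above now gives $\cw(G)=O(\sqrt n)$.\qed
\end{proof}

\section{Conclusions}

We have classified all triples of forbidden induced subgraphs with at least seven vertices each. For these triples, and for all pairs that are not open, the clique-width is bounded or grows linearly. An explicit classification of all triples is still missing, because our proof does not compute the finite set ${\cal F}_3$ and does not cover the open pairs. Difficult cases arise already at six vertices. For instance, the $(K_t,P_1+P_5,\overline{2P_1+K_4})$-free graphs include all $K_t$-free graphs in the class defined by the open pair $(\mathrm{diamond},P_1+P_5)$.

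We end with two questions. Does every triple have growth $\Theta(1)$, $\Theta(\sqrt n)$ or $\Theta(n)$? Is boundedness decidable for all quadruples?

\end{document}
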